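# Enumerating Homomorphisms by Joining Endomorphic Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov, Dalmau, Grohe and Marx proved that the homomorphisms from a structure $\mathbb A$ to a structure $\mathbb B$ can be enumerated with polynomial delay, given a sequence of endomorphisms that shrinks $\mathbb A$ by sets of bounded tree width. We obtain polynomial delay from a much weaker hypothesis, in which the images of the endomorphisms need not be nested and are joined along tree decompositions. The new theorem covers all median graphs, and grids and even tori of unbounded dimension. For the $d$-cube it applies with width 2, while the earlier theorem needs width $2^{\Omega(d)}$. A relaxed form of our width gives a dichotomy. For bounded arity, and assuming FPT $\ne$ W[1], it is bounded exactly when finding $N$ homomorphisms is fixed-parameter tractable in $\mathbb A$ and $N$.

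## 1. Introduction

A constraint satisfaction problem can be stated as a question about homomorphisms between two relational structures [10]. The left structure $\mathbb A$ records which variables are constrained together, and the right structure $\mathbb B$ lists the permitted values. For a class $\mathcal A$ of structures, $\mathrm{ECSP}(\mathcal A,-)$ is the problem of listing all homomorphisms from a given $\mathbb A\in\mathcal A$ to an arbitrary $\mathbb B$. We ask for which classes this can be done with polynomial delay.

For the decision problem with bounded arity, tractability is governed by the tree width of the cores [14]. Bulatov, Dalmau, Grohe and Marx [5] showed that this criterion fails for enumeration. Their main theorem gives polynomial delay, in polynomial space, when the input includes what we call a *shrinking sequence*. This is a chain of surjective homomorphisms from $\mathbb A$ to smaller and smaller substructures, in which each removed set and the final substructure have bounded tree width.

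Later work has mostly treated variants of the problem. Greco and Scarcello [13] study projected solutions and local consistency. Berkholz and Vinall-Smeeth [3] show that, for bounded arity, small union–product representations of the solution set require bounded tree width. The closest work to ours is that of Carmeli and Segoufin [7] on fixed queries with self-joins, which builds on an example in [2]. Their *untanglings* are an acyclic counterpart of shrinking sequences and yield linear delay. They also handle some queries, such as their mirror queries, by joining the answers of two endomorphic images. We turn this last idea into a recursive width measure, using guards in the style of hypertree decompositions [12].

As an example, take a toroidal grid with even sides and cut it into two equal cylinders. A solution on the torus is a pair of solutions on the cylinders that agree on the boundary. The torus folds onto each cylinder, so every solution on a cylinder already gives a solution on the torus. The time spent tabulating the cylinders is therefore paid for by output, and the two tables can then be joined. It does not matter that the complement of a cylinder has large tree width.

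In general, a *guarded sequence of width $(k,r)$* is a list of endomorphisms that ends with the identity. Each of them comes with a tree decomposition of $\mathbb A$, and it maps every bag into the union of $r$ earlier images and $k$ further elements. Our main result, Theorem 4.2, is that width $(k,1)$ suffices for polynomial delay and width $(k,r)$ for incremental polynomial time. For *nested* sequences, which are still strictly more general than shrinking ones, the algorithm also runs in polynomial space. So the main theorem of [5] is a special case, including its space bound.

The gain is visible on familiar graphs. Every Cartesian product of median graphs and even cycles has a guarded sequence of width $(2,1)$, and we can find one in polynomial time. These graphs therefore admit polynomial delay with no extra input (Theorem 5.4). In contrast, every shrinking sequence of the $d$-cube has width $\Omega(2^{d/2}/\sqrt d)$ (Corollary 5.6).

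With no bound on $r$, guarded sequences give an exact criterion. For recursively enumerable classes of bounded arity, and assuming FPT $\ne$ W[1], they characterize when $N$ solutions can be found in time $f(\|\mathbb A\|+N)\,\|\mathbb B\|^{O(1)}$ (Theorem 6.2). This gives a necessary condition for polynomial delay that is stronger than the one inherited from the decision problem. It also shows that width $(k,1)$ is the exact criterion for fixed-parameter tractable delay on two families of classes (Corollary 6.4).

Three limitations remain. We do not classify polynomial delay for all classes. For sequences that are not nested, our algorithm stores the solutions it has found and may use exponential space. Finally, in the general theorem the sequence is part of the input. Unless P = NP this cannot be avoided, already for shrinking sequences of width 2 [5, Section 5].

## 2. Preliminaries

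**Structures and homomorphisms.** Structures are finite, relational and nonempty. We write $A$ for the universe of $\mathbb A$, $\mathbb A[X]$ for the substructure induced by $X$, and $\|\mathbb A\|$ for the length of an encoding that lists all tuples. The set of homomorphisms from $\mathbb A$ to $\mathbb B$ is $\mathrm{Hom}(\mathbb A,\mathbb B)$, and we call its members *solutions*. The *image* of an endomorphism $e$ of $\mathbb A$ is the set $e(A)$. A *retraction* is an endomorphism that fixes its image pointwise. Graphs are undirected and have no loops unless we say otherwise.

**Tree decompositions.** In the Gaifman graph $G(\mathbb A)$, two distinct elements are adjacent if they occur in a common tuple. A *tree decomposition* of $\mathbb A$ assigns bags $\beta_t\subseteq A$ to the nodes $t$ of a tree. Every tuple must lie in some bag, and the nodes whose bags contain a given element must form a nonempty subtree. The tree width, $\mathrm{tw}$, is the least possible size of a largest bag, minus one.

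**Observation 2.1.** *Let $f:\mathbb A\to\mathbb F$ be a homomorphism and let $P\subseteq F$. The preimages under $f$ of the bags of a tree decomposition of $\mathbb F$ form a tree decomposition of $\mathbb A$, its* pullback. *Adding $P$ to all bags of a tree decomposition of $G(\mathbb F)-P$ gives a tree decomposition of $\mathbb F$.*

The second statement holds because every clique lies in a bag.

**Enumeration.** We use a RAM with logarithmic cost, and $n$ denotes the length of the whole input. Sets of mappings are kept in tries, so a lookup or insertion takes time polynomial in $n$. An enumeration algorithm prints each solution exactly once. Its *delay* bounds the time before the first output, between consecutive outputs, and after the last one. *FPT delay* means delay $f(\|\mathbb A\|)\,\|\mathbb B\|^{O(1)}$ for a computable $f$.

**Known results.** We use four tools from the literature.

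**Lemma 2.2** (Yannakakis [17]). *Suppose we are given a tree decomposition of $\mathbb A$, a number $N$, and sets $R_t$ of mappings $\beta_t\to B$ with $M$ members in total. Consider the mappings $u:A\to B$ with $u|_{\beta_t}\in R_t$ for all $t$. We can list $N$ of them, or all if there are fewer, in time $(M+N)\,n^{O(1)}$. Here $n$ is the size of the structures and the decomposition.*

Indeed, working from the leaves upwards, delete each member of $R_t$ that has no compatible member at some child. Index the remaining members by their restriction to the parent bag. A search from the root then never reaches a dead end.

**Lemma 2.3** ([5, Section 4]). *Fix $k$. If $\mathrm{tw}(G(\mathbb A)-Z)\le k$, then one can decide in polynomial time whether a given mapping $Z\to B$ extends to a homomorphism from $\mathbb A$ to $\mathbb B$.*

**Theorem 2.4** (Capelli and Strozecki [6]). *Consider an enumeration problem whose solutions have polynomial size and can be checked in polynomial time. Suppose that a polynomial-space algorithm prints the $j$-th solution by time $j\,n^{O(1)}$ for every $j$, and halts by time $(s+1)\,n^{O(1)}$ when there are $s$ solutions. Then the problem has an algorithm with polynomial delay and polynomial space.*

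**Theorem 2.5** (Grohe [14]). *Let $\mathcal G$ be a recursively enumerable class of graphs of unbounded tree width. The following problem, parameterized by $|G|$, is W[1]-hard. Given $G\in\mathcal G$, a finite nonempty set $\Sigma$, and a binary constraint over $\Sigma$ for each edge, decide whether some assignment $V(G)\to\Sigma$ satisfies all constraints.*

## 3. Structures with guarded sequences

We first recall the hypothesis of [5]. A *shrinking sequence of width $k$* for $\mathbb A$ consists of sets $A=A_0\supsetneq\dots\supsetneq A_p\neq\emptyset$ and surjective homomorphisms $\varphi_i:\mathbb A[A_{i-1}]\to\mathbb A[A_i]$. The graphs $G(\mathbb A)[A_{i-1}\setminus A_i]$ and the structure $\mathbb A[A_p]$ must have tree width at most $k$.

We weaken this in two stages. The first drops the homomorphisms between consecutive substructures, and the second drops the inclusions.

**Definition 3.1.** A *nested sequence of width $k$* for $\mathbb A$ is a list of endomorphisms $e_1,\dots,e_m=\mathrm{id}$ whose images $X_i=e_i(A)$ satisfy $X_1\subsetneq\dots\subsetneq X_m$ and
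$$\mathrm{tw}\big(G(\mathbb A[X_i])-X_{i-1}\big)\le k\qquad(1\le i\le m),$$
where $X_0=\emptyset$.

**Definition 3.2.** A *guarded sequence of width $(k,r)$* for $\mathbb A$ is a list of endomorphisms $e_1,\dots,e_m=\mathrm{id}$ together with the following data. For each $i$ there is a tree decomposition of $\mathbb A$. For each bag $\beta_t$ of this decomposition there is a set $J_t\subseteq\{1,\dots,i-1\}$ of at most $r$ *guards* such that
$$\Big|\,e_i(\beta_t)\setminus\bigcup_{j\in J_t}e_j(A)\,\Big|\le k .$$
For $1\le r\le\infty$, we let $w_r(\mathbb A)$ be the least $k$ for which such a sequence exists.

Clearly $w_1\ge w_2\ge\dots\ge w_\infty\ge1$. One guard per element always suffices, so $w_\infty(\mathbb A)=w_{|A|}(\mathbb A)$. We may assume that no endomorphism is repeated. We may also assume that each decomposition has at most $|A|$ nodes, by merging any bag into an adjacent bag that contains it. Hence an optimal sequence can be computed from $\mathbb A$ and $r$ by exhaustive search.

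**Lemma 3.3.** *Fix $k$. In polynomial time, a shrinking sequence of width $k$ can be turned into a nested sequence of width $k$, and a nested sequence of width $k$ into a guarded sequence of width $(k+1,1)$.*

*Proof.* For the first claim, list the mappings $\varphi_i\circ\dots\circ\varphi_1$ for $i=p,\dots,1$, followed by the identity.

For the second, compute a tree decomposition of $G(\mathbb A[X_i])-X_{i-1}$ of width at most $k$ [4]. Add $X_{i-1}$ to every bag and take the pullback along $e_i:\mathbb A\to\mathbb A[X_i]$. Give every bag the guard $i-1$, or no guard if $i=1$. ∎

Both stages are strict. We show this for the first stage here and for the second in Section 5. The example is of the kind used in [5] to show that shrinking sequences are not necessary for polynomial delay.

**Example 3.4.** Let $\mathbb A$ be the disjoint union of a vertex with a loop, a clique $K_\ell$, and $\ell$ isolated vertices. For $j=0,\dots,\ell$, send the first $j$ isolated vertices to the first $j$ clique vertices, and everything else to the loop. These endomorphisms, followed by the identity, form a nested sequence of width 0.

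Now suppose that $\mathbb A$ has a shrinking sequence of width $k$ and that $\ell>3(k+1)$. A step removes at most $k+1$ clique vertices, and at most $k+1$ remain at the end. So at least two steps remove clique vertices. In the first two such steps the current clique must be sent to the loop, and the clique vertices that are kept must be images of isolated vertices.

The first of these steps uses at least $\ell-k-1$ isolated vertices in this way. An isolated vertex can only be the image of an isolated vertex, so at most $k+1$ of them remain. The second step therefore keeps at most $k+1$ clique vertices. But it must keep at least $\ell-2(k+1)>k+1$, a contradiction.

## 4. Enumeration along a guarded sequence

The algorithm builds one table for each endomorphism in the sequence. Every row of every table is a solution of the original instance. So a table is either small enough to be used in later joins, or it already contains as many solutions as we were asked for.

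**Lemma 4.1.** *There is an algorithm* List$(N)$ *that, given $\mathbb A$, $\mathbb B$, a guarded sequence of width $(k,r)$ and $N\ge1$, returns $\min(N,|\mathrm{Hom}(\mathbb A,\mathbb B)|)$ distinct solutions in time $N^r|B|^k n^{O(1)}$. The last exponent is an absolute constant.*

*Proof.* For $i=1,\dots,m$ we define a set $S_i$ such that
$$\{h\circ e_i : h\in\mathrm{Hom}(\mathbb A,\mathbb B)\}\ \subseteq\ S_i\ \subseteq\ \mathrm{Hom}(\mathbb A,\mathbb B).\tag{1}$$
As soon as we have generated $N$ members of some $S_i$, we return them and stop. So when we come to $S_i$, each earlier $S_j$ is completely known and has fewer than $N$ members.

For $j<i$, let
$$P_j=\{g:e_j(A)\to B \mid g\circ e_j\in S_j\}.$$
This set is obtained from the members of $S_j$ that are constant on the fibres of $e_j$, and $|P_j|<N$. By (1), it contains $h|_{e_j(A)}$ for every solution $h$.

Let $\beta_t$ be a bag of the $i$-th decomposition. Put $Y=e_i(\beta_t)$ and $K=Y\setminus\bigcup_{j\in J_t}e_j(A)$. Go through all choices of one $g_j\in P_j$ for each $j\in J_t$ and one mapping $K\to B$. There are at most $N^r|B|^k$ choices. Discard a choice if two of the $g_j$ disagree on an element of $Y$. Otherwise the choice defines a mapping $g:Y\to B$, and we put $g\circ e_i|_{\beta_t}$ into $R_t$ if it is a homomorphism from $\mathbb A[\beta_t]$ to $\mathbb B$.

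Let $S_i$ consist of all $u:A\to B$ with $u|_{\beta_t}\in R_t$ for every $t$. By Lemma 2.2, we can generate $N$ members of $S_i$, or all of them if there are fewer, in time $N^r|B|^kn^{O(1)}$.

We check (1). Every tuple of $\mathbb A$ lies in a bag, so every member of $S_i$ is a solution. Conversely, let $h$ be a solution. At each node $t$, one of the choices consists of the restrictions of $h$ to the sets $e_j(A)$ and $K$. It gives $g=h|_Y$. Since $h\circ e_i$ is a homomorphism, its restriction to $\beta_t$ is put into $R_t$. Thus $h\circ e_i\in S_i$.

If the algorithm never stops early, it returns $S_m$. This is the set of all solutions, by (1) and $e_m=\mathrm{id}$. ∎

**Theorem 4.2.** *Fix integers $k$ and $r$. The homomorphisms from $\mathbb A$ to $\mathbb B$ can be enumerated*

1. *with polynomial delay, given a guarded sequence of width $(k,1)$ for $\mathbb A$;*
2. *so that, for every $N$, the first $N$ appear within time $N^rn^{O(1)}$, given a guarded sequence of width $(k,r)$;*
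3. *with polynomial delay and in polynomial space, given a nested sequence of width $k$.*

*Proof.* Run List$(2^i)$ for $i=0,1,\dots$, until a call returns fewer than $2^i$ solutions. Keep all solutions found so far in a trie, and append each new one to a queue. Printing each solution as it enters the queue proves part 2.

For part 1 we use the standard buffering argument. Let $q$ be a polynomial such that call $i$, with its bookkeeping, takes at most $2^iq(n)$ steps. Interrupt the computation after every $4q(n)$ steps and print the head of the queue. When the computation ends, print the rest of the queue.

Consider the $j$-th interruption, and choose $i$ with $j\le2^i<2j$. Calls $0,\dots,i$ take fewer than $2^{i+1}q(n)<4jq(n)$ steps, so they are complete. The computation has not ended, so call $i$ returned $2^i\ge j$ solutions. Only $j-1$ have been printed, and hence the queue is not empty.

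For part 3, order $B$, and order $A$ so that every $X_i$ is an initial segment. Form a tree whose root is the empty mapping and whose nodes at level $i$ are the homomorphisms from $\mathbb A[X_i]$ to $\mathbb B$. The parent of such a node is its restriction to $X_{i-1}$. Regard nodes as words over $B$, and order siblings lexicographically.

Lemma 2.3, applied to $\mathbb A[X_i]$, tells us whether an assignment to a set $Z$ with $X_{i-1}\subseteq Z\subseteq X_i$ extends to a node at level $i$. By fixing one value at a time, we can therefore find the first child or the next sibling of a node in polynomial time, or learn that there is none. So the tree can be traversed in preorder, in polynomial space and with polynomial time per node.

Say that a node $u$ at level $i\ge1$ *represents* the solution $u\circ e_i$. Every solution $h$ is represented by a node at level $m$. As $e_i$ maps onto $X_i$, at most one node at each level represents $h$, and this node can be computed from $h$ in polynomial time. Preorder is the lexicographic order on words, with prefixes first. Thus, on visiting a node, we can test in polynomial time whether it is the first to represent its solution. We print the solution exactly in that case.

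Each solution is printed once. After $jm$ non-root nodes have been visited, at least $j$ solutions have been printed. There are at most $m\,|\mathrm{Hom}(\mathbb A,\mathbb B)|$ non-root nodes in all. Theorem 2.4 completes the proof. ∎

By Lemma 3.3 and Example 3.4, part 3 alone strictly extends the main theorem of [5]. If we may spend time on $\mathbb A$ in advance, the sequence need not be supplied.

**Corollary 4.3.** *If $w_1$ is bounded on $\mathcal A$, then $\mathrm{ECSP}(\mathcal A,-)$ can be solved with polynomial delay after a preprocessing phase whose length is bounded by a computable function of $\|\mathbb A\|$. In particular, it has FPT delay.*

*Proof.* Compute an optimal sequence, and let $L$ be the length of its encoding. If $\|\mathbb B\|<L$, find all solutions by brute force during preprocessing. Otherwise apply Theorem 4.2(1), with $n=O(\|\mathbb A\|+\|\mathbb B\|)$. ∎

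**Remark 4.4.** For unbounded arity, Definition 3.2 can be relaxed further. It is enough that the unguarded part $K$ of each bag image be covered by $k$ sets, each a singleton or the set of entries of a tuple of $\mathbb A$. In Lemma 4.1 we then choose an element or a tuple of $\mathbb B$ for each of these sets and discard inconsistent choices. The factor $|B|^k$ becomes $\|\mathbb B\|^k$, and parts 1 and 2 of Theorem 4.2 follow as before.

## 5. Hypercubes and median graphs

We now construct guarded sequences for some natural graphs. We write $\square$ for the Cartesian product and $Q_d$ for the $d$-cube.

A *split* of a graph $G$ is a pair of induced subgraphs, given with retractions of $G$ onto them, such that every vertex and every edge of $G$ belongs to at least one of the two. If $(G_1,G_2)$ is a split of $G$, then $(G_1\square H,\,G_2\square H)$ is a split of $G\square H$. An even cycle splits into two paths by folding, and a path with two edges splits into its edges.

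A *splitting tree* for $G$ is a binary tree of graphs with root $G$. The children of each inner node form a split of it, and each leaf is a single edge.

**Lemma 5.1.** *A splitting tree for $G$ can be turned in polynomial time into a guarded sequence of width $(2,1)$ for $G$.*

*Proof.* For a node $X$, let $e_X$ be the composition of the retractions on the path from the root to $X$. It is an endomorphism of $G$ with image $V(X)$. List these endomorphisms with children before parents, so that the identity comes last.

For a leaf, use one bag and no guard. If $X$ has children $X_1,X_2$, then $V(X_1),V(X_2)$ are the bags of a tree decomposition of $X$. Take its pullback along $e_X$, and guard the two bags by $e_{X_1}$ and $e_{X_2}$, respectively. ∎

A connected graph is *median* if, for any three vertices, exactly one vertex lies on a shortest path between each pair of them. A subgraph is *convex* if it contains all shortest paths between its vertices. We need the following facts; see [16] and [15, Chapter 12].

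- **(M1)** Median graphs are bipartite. Trees, Cartesian products of median graphs, and convex subgraphs of median graphs are median.
- **(M2)** If $X$ is convex in a median graph, then every vertex $v$ has a *gate* $\gamma(v)\in X$ such that $\operatorname{dist}(v,x)=\operatorname{dist}(v,\gamma(v))+\operatorname{dist}(\gamma(v),x)$ for all $x\in X$.
- **(M3)** Every median graph $M$ with at least two vertices has an edge $ab$ with the following properties. Let $H$ be induced by the vertices closer to $a$ than to $b$, and let $M'=M-H$. Each $v\in H$ has exactly one neighbour $v'\in M'$, and $v\mapsto v'$ is an isomorphism from $H$ onto a subgraph $H'$ of $M'$. The subgraphs $H$, $H'$, $M'$ and $M[H\cup H']\cong H\square K_2$ are convex.

An edge as in (M3) can be found in polynomial time by trying all edges. Note that $|M'|\ge|M|/2$.

The next lemma is a constructive form of a fact from the theory of retracts of hypercubes [1].

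**Lemma 5.2.** *Let $X$ be a convex subgraph of a median graph $M$, and suppose that $X$ has an edge. A retraction of $M$ onto $X$ can be found in polynomial time.*

*Proof.* We first construct an endomorphism $\sigma$ of $X$ that sends every vertex to one of its neighbours. If $X=K_2$, exchange the two vertices. Otherwise apply (M3) to $X$, construct $\sigma$ recursively on $X-H$, and put $\sigma(v)=v'$ for $v\in H$. Edges of $H$ go to edges of $H'$, and an edge $vv'$ goes to the edge $v'\sigma(v')$.

Let $\delta(v)=\operatorname{dist}(v,\gamma(v))$, and define $\rho(v)=\sigma^{\delta(v)}(\gamma(v))$. This mapping fixes $X$ pointwise. For an edge $uv$, applying (M2) to both ends gives
$$\operatorname{dist}(\gamma(u),\gamma(v))+|\delta(u)-\delta(v)|\le1 .$$
The left side is odd because $M$ is bipartite. So either the gates are equal and the exponents differ by one, or the gates are adjacent and the exponents are equal. In both cases $\rho(u)$ and $\rho(v)$ are adjacent. ∎

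**Lemma 5.3.** *Every median graph $G$ with an edge has a splitting tree with at most $|G|^3$ leaves, and one can be found in polynomial time.*

*Proof.* Consider graphs $M\square Q_j$ that have an edge and at most $|G|$ vertices, where $M$ is median and $j\ge0$. By induction on $|M|$, we construct for each of them a splitting tree with at most $|M|\cdot|G|^2$ leaves. The lemma is the case $M=G$, $j=0$.

If $|M|\le2$, the graph is a cube $Q_d$ with $d\ge1$. The cube $Q_1$ is a leaf. For $d\ge2$ write $Q_d=C_4\square Q_{d-2}$. Split $C_4$ into two paths, and each path into two edges. This leaves four copies of $Q_{d-1}$, so repeating it gives $4^{d-1}\le|G|^2$ leaves.

If $|M|\ge3$, apply (M3). The convex subgraphs $M'$ and $M[H\cup H']$ each have an edge, and together they contain all vertices and edges of $M$. By Lemma 5.2 they form a split of $M$. Hence $M\square Q_j$ splits into $M'\square Q_j$ and a copy of $H\square Q_{j+1}$. Both $M'$ and $H$ are median and smaller than $M$, and $|M'|+|H|=|M|$. The bound follows by induction, and each node of the tree takes polynomial time. ∎

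**Theorem 5.4.** *Let $\mathcal P$ be the class of all Cartesian products of median graphs and even cycles. Then $w_1\le2$ on $\mathcal P$, and $\mathrm{ECSP}(\mathcal P,-)$ can be solved with polynomial delay, with no sequence given in the input.*

*Proof.* Let $G\in\mathcal P$. The case of a single vertex is trivial. Connected graphs have a unique prime factorization with respect to $\square$, and it can be computed in polynomial time [11, 15]. Factors of a median graph are isomorphic to convex subgraphs, and so are median. Cycles of length at least six are prime, and $C_4$ is median. We can thus write $G$, in polynomial time, as the product of a median graph and $s\ge0$ even cycles.

Split the cycles into paths, one after another. This leaves $2^s\le|G|$ graphs, which are median by (M1). Lemma 5.3 completes a splitting tree with at most $|G|^4$ leaves. Now apply Lemma 5.1 and Theorem 4.2(1). ∎

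Shrinking and nested sequences cannot give this theorem, because every proper image of a cube omits a large subcube. The averaging step in the proof is the one used for the Plotkin bound in coding theory.

**Proposition 5.5.** *The image of a non-surjective endomorphism of $Q_d$ is disjoint from some subcube of dimension $\lceil d/2\rceil-1$.*

*Proof.* Take $\{-1,1\}^d$ as the vertex set, and let $I$ be the image of the endomorphism $e$. If $x,x'$ are independent random vertices with a common distribution of mean $z$, then
$$\mathbf E\,\operatorname{dist}(x,x')=\tfrac12\big(d-\|z\|^2\big).$$

Suppose that $0$ is in the interior of the convex hull of $I$. Then some distribution on $I$ has mean $0$ and gives every point positive weight. Divide the weight of each $y\in I$ equally among its preimages. We obtain a distribution that is positive on all of $Q_d$, and for independent $x,x'$ drawn from it,
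$$\mathbf E\,\operatorname{dist}(x,x')\le d/2=\mathbf E\,\operatorname{dist}(e(x),e(x')).$$
Since $e$ never increases distances, it must preserve all of them. So $e$ is a bijection, a contradiction.

Hence there is a vector $c\ne0$ with $\langle c,y\rangle\ge0$ for all $y\in I$. Choose $\lfloor d/2\rfloor+1$ coordinates $i$ with the largest values of $|c_i|$, and fix each of these $y_i$ so that $c_iy_i=-|c_i|$. The chosen coordinates have strictly larger total weight than the other $\lceil d/2\rceil-1$. Thus $\langle c,y\rangle<0$ throughout the resulting subcube. ∎

**Corollary 5.6.** *Every nested or shrinking sequence for $Q_d$ has width $\Omega(2^{d/2}/\sqrt d)$, whereas $w_1(Q_d)\le2$.*

*Proof.* In a nested sequence, the last difference $Q_d-X_{m-1}$ is either the whole cube or the complement of a proper image. So it contains $Q_{\lceil d/2\rceil-1}$. Now use $\mathrm{tw}(Q_j)=\Theta(2^j/\sqrt j)$ [8], Lemma 3.3 and Theorem 5.4. ∎

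For large $d$, Proposition 5.5 also excludes the untanglings of [7], whose first nontrivial step would have to remove a forest.

## 6. Hardness results

In this section we show that $w_\infty$ determines the complexity of the following parameterized problem.

> $\mathrm{FIRST}(\mathcal A)$
>
> *Instance:* $\mathbb A\in\mathcal A$, a structure $\mathbb B$, and $N\ge1$.
>
> *Parameter:* $\|\mathbb A\|+N$.
>
> *Problem:* Output $\min(N,|\mathrm{Hom}(\mathbb A,\mathbb B)|)$ distinct solutions.

The plan is to allow only one value for each element that guarded sequences can reach, and to encode a hard problem in the other elements. Fixing values in this way is used in [5, Section 3] and [7, Theorem 15]. The difficulty is that an unwanted endomorphism might produce extra solutions that do not solve the hard problem. We exclude this by choosing a minimal structure in the homomorphism order, as is done for unions of conjunctive queries [9].

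A *section* of a homomorphism $\pi:\mathbb B\to\mathbb F$ is a homomorphism $s:\mathbb F\to\mathbb B$ with $\pi\circ s=\mathrm{id}$.

**Lemma 6.1.** *From $\mathbb A$ one can compute a structure $\mathbb F$ over the same vocabulary and a set $P\subsetneq F$ with $|P|\le|A|$ such that the following hold.*

1. $\mathrm{tw}(G(\mathbb F)-P)\ge w_\infty(\mathbb A)-1$.
2. *Let $\pi:\mathbb B\to\mathbb F$ be a homomorphism under which each element of $P$ has exactly one preimage. Then $\pi$ has a section if and only if some $u\in\mathrm{Hom}(\mathbb A,\mathbb B)$ satisfies $\pi(u(A))\not\subseteq P$.*

*Proof.* Put $k=w_\infty(\mathbb A)-1$. Consider the lists, possibly empty, that satisfy Definition 3.2 with width $(k,\infty)$ but need not end with the identity. Choose one for which the union $D$ of the images is maximal under inclusion. Then $D\ne A$, since otherwise we could append the identity with a single bag. Let $E$ be the set of endomorphisms $e$ with $e(A)\not\subseteq D$; it contains the identity. By the maximality of $D$:

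$(*)$ For no $e\in E$ is there a tree decomposition of $\mathbb A$ in which every bag $\beta$ satisfies $|e(\beta)\setminus D|\le k$.

A *labelled structure* is a structure equipped with a homomorphism to $\mathbb A$. Write $\mathbb C\preceq\mathbb C'$ if there is a label-preserving homomorphism from $\mathbb C$ to $\mathbb C'$. For $e\in E$, let $\mathbb A_e$ be the quotient of $\mathbb A$ that identifies $a$ and $a'$ whenever $e(a)=e(a')\in D$. Its tuples are the images of the tuples of $\mathbb A$. Label the class of $a$ by $e(a)$. Each label in $D$ occurs at most once in $\mathbb A_e$.

Since $E$ is finite, we can choose $e\in E$ such that, for every $e'\in E$,
$$\mathbb A_{e'}\preceq\mathbb A_e\quad\Longrightarrow\quad\mathbb A_e\preceq\mathbb A_{e'}.\tag{2}$$
Let $\mathbb F$ be an inclusion-minimal substructure of $\mathbb A_e$ with $\mathbb A_e\preceq\mathbb F$, and let $\lambda$ be its labelling. By minimality, every label-preserving endomorphism of $\mathbb F$ is surjective, and hence is an automorphism.

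Composing the quotient map with a label-preserving homomorphism $\mathbb A_e\to\mathbb F$ gives a homomorphism $f:\mathbb A\to\mathbb F$ with $\lambda\circ f=e$. Put $P=\lambda^{-1}(D)$. Then $\lambda$ is injective on $P$, so $|P|\le|A|$. Also $f(A)\not\subseteq P$, because $e\in E$. All these objects can be found by exhaustive search.

To prove part 1, suppose that $G(\mathbb F)-P$ has a tree decomposition with bags of size at most $k$. Add $P$ to every bag and take the pullback along $f$. Every resulting bag $\beta$ satisfies $|e(\beta)\setminus D|\le k$, which contradicts $(*)$. So the tree width is at least $k$.

To prove part 2, note first that if $s$ is a section, then $u=s\circ f$ is as required. Conversely, suppose that $\pi(u(A))\not\subseteq P$. Then $e'=\lambda\circ\pi\circ u$ belongs to $E$. Label $\mathbb B$ by $\lambda\circ\pi$. Each label in $D$ occurs at most once in $\mathbb B$, so $u$ is constant on the classes that define $\mathbb A_{e'}$. Therefore
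$$\mathbb A_{e'}\preceq\mathbb B\preceq\mathbb F\preceq\mathbb A_e .$$
By (2), it follows that $\mathbb F\preceq\mathbb A_e\preceq\mathbb A_{e'}\preceq\mathbb B$. Let $s':\mathbb F\to\mathbb B$ be a label-preserving homomorphism. Then $\alpha=\pi\circ s'$ is a label-preserving endomorphism of $\mathbb F$, and so an automorphism. The mapping $s'\circ\alpha^{-1}$ is a section of $\pi$. ∎

**Theorem 6.2.** *Assume FPT $\ne$ W[1], and let $\mathcal A$ be a recursively enumerable class of structures of bounded arity. The following are equivalent.*

1. *$w_\infty$ is bounded on $\mathcal A$.*
2. *$\mathrm{FIRST}(\mathcal A)$ is fixed-parameter tractable.*
3. *$\mathrm{ECSP}(\mathcal A,-)$ can be solved in total time $g(\|\mathbb A\|+|\mathrm{Hom}(\mathbb A,\mathbb B)|)\,\|\mathbb B\|^{c}$ for a computable function $g$ and a constant $c$.*

*In particular, if $w_\infty$ is unbounded on $\mathcal A$, then $\mathrm{ECSP}(\mathcal A,-)$ has no algorithm with polynomial delay, FPT delay, or polynomial total time.*

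*Proof.* (1 ⇒ 2) Compute a guarded sequence of width $(w_\infty(\mathbb A),|A|)$ and apply Lemma 4.1.

(2 ⇒ 3) Solve $\mathrm{FIRST}(\mathcal A)$ for $N=1,2,\dots$, until fewer than $N$ solutions are returned.

(3 ⇒ 1) We may take $g$ to be nondecreasing. Suppose that $w_\infty$ is unbounded. The graphs $G(\mathbb F)-P$ that Lemma 6.1 assigns to the members of $\mathcal A$ form a recursively enumerable class $\mathcal G$ of unbounded tree width. We show that the problem of Theorem 2.5 is fixed-parameter tractable for $\mathcal G$, a contradiction.

Given an instance with graph $G\in\mathcal G$ and domain $\Sigma$, enumerate $\mathcal A$ until we find $\mathbb A$, $\mathbb F$ and $P$ with $G=G(\mathbb F)-P$. The time for this depends only on $G$. Let $\mathbb B$ have universe
$$(P\times\{*\})\ \cup\ ((F\setminus P)\times\Sigma).$$
Put a tuple $((x_1,b_1),\dots,(x_p,b_p))$ into $R^{\mathbb B}$ if all of the following hold:

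- $(x_1,\dots,x_p)\in R^{\mathbb F}$;
- $b_i=b_j$ whenever $x_i=x_j$;
- $(b_i,b_j)$ satisfies the constraint on the edge $x_ix_j$ whenever $x_i,x_j$ are distinct elements outside $P$.

Since the arity is bounded, $\mathbb B$ can be built in polynomial time from $\mathbb F$ and the instance. The first projection $\pi:\mathbb B\to\mathbb F$ is a homomorphism, and each element of $P$ has exactly one preimage. The sections of $\pi$ correspond to the satisfying assignments.

By Lemma 6.1, the instance is satisfiable exactly when some homomorphism $\mathbb A\to\mathbb B$ takes a value outside $P\times\{*\}$. If it is unsatisfiable, there are thus at most $|A|^{|A|}$ homomorphisms. Run the algorithm from statement 3 for $g(\|\mathbb A\|+|A|^{|A|})\,\|\mathbb B\|^c$ steps. Answer yes if it has not halted, or if it has printed a homomorphism with a value outside $P\times\{*\}$. Otherwise answer no. This decides the instance in fixed-parameter tractable time.

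Finally, each of the three kinds of algorithm in the last sentence of the theorem satisfies statement 3. ∎

The first endomorphism of a guarded sequence has no guards, and it is injective on any core of $\mathbb A$. So the core has tree width less than $w_\infty(\mathbb A)$, and Theorem 6.2 contains the necessary condition that follows from [14]. It is strictly stronger. The disjoint union of a loop and $K_\ell$ with $\ell\ge2$, the hard example of [5], has a one-element core. It has $w_\infty\ge\ell$, since the first non-constant endomorphism in any sequence is an automorphism and must handle the whole clique in one bag.

Wherever $w_1$ and $w_\infty$ agree, our upper and lower bounds for the delay meet. Call $\mathbb A$ *repetitive* if it is the disjoint union of $s\ge|C|$ copies of some structure $\mathbb C$.

**Lemma 6.3.** *If $\mathbb A$ is repetitive, or if the images of its endomorphisms are linearly ordered by inclusion, then $w_1(\mathbb A)=w_\infty(\mathbb A)$.*

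*Proof.* If the images are linearly ordered, keep for each bag only a guard with the largest image.

Now let $\mathbb A$ consist of $s\ge|C|$ copies of $\mathbb C$. It suffices to show that $w_1(\mathbb A)\le w_\infty(\mathbb C)\le w_\infty(\mathbb A)$.

For the second inequality, let $\iota_1,\dots,\iota_s:\mathbb C\to\mathbb A$ be the inclusions, and let $\pi:\mathbb A\to\mathbb C$ be the projection. In a guarded sequence for $\mathbb A$, replace each $e_i$ by the $s$ endomorphisms $\pi\circ e_i\circ\iota_a$ of $\mathbb C$, and pull its decomposition back along $\iota_a$. The images of these endomorphisms together cover $\pi(e_i(A))$. Using all earlier members as guards, we get a sequence for $\mathbb C$ with the same $k$.

For the first inequality, let $e_1,\dots,e_m$ be a sequence of width $(k,\infty)$ for $\mathbb C$, and put $D_i=e_1(C)\cup\dots\cup e_i(C)$. The set $D_i$ is already covered by at most $|C|\le s$ of these images. Fix a copy $a$. Apply one of $e_1,\dots,e_i$ to each of the $s$ copies, sending them all into copy $a$, so that the resulting endomorphism $e_{i,a}$ of $\mathbb A$ has image $\iota_a(D_i)$.

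Connect the corresponding decompositions of the copies into one tree. Each bag is mapped into $\iota_a(D_{i-1})$ and at most $k$ further elements. So the single guard $e_{i-1,a}$ suffices, and no guard is needed for $i=1$. List all the $e_{i,a}$ in order of increasing $i$. Finish with the identity, using one bag for each copy $a$, guarded by $e_{m,a}$. ∎

**Corollary 6.4.** *Assume FPT $\ne$ W[1]. Let $\mathcal A$ be a recursively enumerable class of bounded arity in which every structure is repetitive or has linearly ordered images. Then $\mathrm{ECSP}(\mathcal A,-)$ has FPT delay if and only if $w_1$ is bounded on $\mathcal A$.*

*Proof.* Combine Corollary 4.3, Theorem 6.2 and Lemma 6.3. ∎

Shrinking sequences do not give the right criterion here. The disjoint union of $2^d$ copies of $Q_d$ is repetitive and has $w_1\le2$. A non-surjective endomorphism of it either misses a whole copy, or permutes the copies and is non-surjective on one of them. By Proposition 5.5, these graphs have no shrinking sequences of bounded width.

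For arbitrary classes, bounded $w_\infty$ does not imply polynomial delay, as the last example shows.

**Example 6.5.** For $\ell\ge2$, let $\mathbb A_\ell$ be the disjoint union of a loop, $K_\ell$ and one isolated vertex. Sending the isolated vertex to each vertex in turn, and everything else to the loop, shows that $w_\infty(\mathbb A_\ell)=1$. Let $\mathbb B$ be the disjoint union of a graph $H$ and a loop. There are $|H|+1$ solutions that send the clique to the loop, and there is a further solution exactly when $H$ contains $K_\ell$. So the class of all $\mathbb A_\ell$ has no polynomial delay algorithm unless P = NP.
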